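# Large Deviations of Fixed Points of Discrete-Time Queues

Claude

*Autonomous unpublished manuscript*

## Abstract

A discrete-time queue with i.i.d. service capacities is considered. An arrival process is a fixed point if the departure process has the same law. Ganesh, O'Connell and Prabhakar conjectured in 2003 that fixed points have the large deviation rate function of an exponentially tilted service process. This conjecture is settled for all service laws with finite mean. Its sample-path form is shown to hold at even one arrival rate only if the service is, up to a shift, Bernoulli-geometric or Bernoulli-exponential. These are the cases in which it was already known. They are also the only laws for which the weaker one-dimensional form holds at all rates. For Poisson service and many other common laws, the one-dimensional form fails at every rate. The proofs rest on an equation linking the moment generating function of a fixed point to two exponents of a long tandem of queues.

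## I. INTRODUCTION

Buffer overflow probabilities in a network are governed by the large deviations of the traffic entering each node. Since each node reshapes the traffic, a flow that has crossed many identical nodes is naturally modeled by a fixed point of the queueing map. Outside a few special cases, no explicit description of these fixed points is available.

In [1], Chang and Zajic computed the effective bandwidth of the departures from a server with time-varying capacity. Ganesh and O'Connell showed in [2] that such calculations cannot in general be iterated, because a queue need not preserve the integral form of a sample-path rate function. In [3], Ganesh, O'Connell and Prabhakar found a class of rate functions that is preserved, obtained by exponentially tilting the service law. They proved that fixed points exist and conjectured that their rate functions lie in this class. Draief [4] extended the invariance result to a joint queue and storage model. Martin [5], generalizing earlier versions of Burke's theorem, proved that the tilted i.i.d. process is itself a fixed point for Bernoulli-geometric and Bernoulli-exponential service. To our knowledge, the conjecture has not been decided for any other law.

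In this paper, we prove that it fails for every other law. We show that the conjecture forces an exact formula for an exponential moment of the passage time through a long tandem. We then evaluate this moment directly for large exponents, and find that the two answers agree only for Martin's laws.

Section II sets up the model and the conjecture. Section III contains the main results and examples, and Section IV concludes. The longer proofs are given in the Appendix.

## II. SYSTEM MODEL AND PRELIMINARIES

### A. System Model

The service capacities $S_t$, $t\in\mathbb Z$, are i.i.d. copies of a nonconstant $S\ge0$ with mean $\mu<\infty$. For $\lambda\le0$, let $M(\lambda)=\mathbb Ee^{\lambda S}$ and $\Lambda=\log M$. The arrivals $A_t\ge0$ are stationary and independent of the service. We write $A(r,t]=A_{r+1}+\dots+A_t$. The backlog and the departures are

$$Q_t=\sup_{r\le t}\{A(r,t]-S(r,t]\},\qquad D_t=\min\{Q_{t-1}+A_t,S_t\}.$$

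We call $A$ a *fixed point* if $Q_t<\infty$ a.s. and $D$ has the law of $A$.

We call $S$ *solvable* if it is a constant plus a variable whose law, conditioned on being positive, is exponential or is geometric on $\{d,2d,\dots\}$ for some $d>0$. The degenerate geometric law at $d$ is allowed.

*Theorem 1 ([5, Sections 2 and 4]):* If $S$ is solvable and $\lambda<0$, the i.i.d. process with marginal $e^{\lambda s}\Pr\{S\in ds\}/M(\lambda)$ is a fixed point. ∎

### B. The Conjecture

The conjecture of [3] asserts that a fixed point of rate $\Lambda'(\lambda)$ has the same rate function as this tilted i.i.d. process, whatever the law of $S$. We use only the following consequences.

*Definition 1:* Let $\lambda<0$. A fixed point has *property* $\mathrm P_\lambda$ if

$$\lim_{n\to\infty}\frac1n\log\mathbb E\,e^{-\sum_tf(t/n)A_t}=\int\big[\Lambda(\lambda-f(s))-\Lambda(\lambda)\big]ds\tag{1}$$

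for every compactly supported step function $f\ge0$. It has *property* $\mathrm L_\lambda$ if (1) holds for $f=\theta\mathbf 1_{(0,1]}$, for all $\theta>0$.

By Varadhan's lemma [6], the sample-path form of the conjecture implies $\mathrm P_\lambda$. The conjectured large deviation principle for $A(0,n]/n$ alone implies $\mathrm L_\lambda$. By monotonicity, the convergence in (1) is locally uniform in the jump locations of $f$.

We may assume that $s_0=\operatorname{ess\,inf}S$ is zero. Indeed, $\min\{D_1,s_0\}\ge\min\{A_1,s_0\}$, and the two sides have the same law, so they are equal a.s. Hence $A_1<s_0$ forces $Q_0=0$. Under $\mathrm L_\lambda$, however, $A(-n,0]>ns_0$ for large $n$, so $\Pr\{Q_0>0\mid A\}>0$ a.s. Thus $A_t\ge s_0$, and $s_0$ can be subtracted from both processes. From now on $s_0=0$, and we set

$$p_0=\Pr\{S=0\},\qquad p=1-p_0,\qquad u(\theta)=M(-\theta)-p_0.$$

We denote by $d$ the essential infimum of $S$ given $S>0$.

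### C. Passage Times

By Kolmogorov's extension theorem, a fixed point gives a tandem of stations $k\le0$, with i.i.d. services $S(t,k)$, in which every output has the law of $A$. The cumulative outputs satisfy

$$H(t,k)=\min\{H(t,k-1),\,H(t-1,k)+S(t,k)\}.\tag{2}$$

Thus $H$ is nondecreasing in $t$ and nonincreasing in $k$. When varying the services, we hold $H$ fixed on a row far upstream. Then $H(t,k)$ is a nondecreasing function of the $S(t',k')$ with $t'\le t$ and $k'\le k$. We write $\hat H(z)=H(z)-H(0,0)$.

We use the percolation representation of [7], [8]. The edge from $(t-1,k)$ to $(t,k)$ has weight $S(t,k)$, and vertical edges have weight zero. Let $T(w,z)$ be the least weight of an up-right path from $w$ to $z$. With i.i.d. weights on all of $\mathbb Z^2$, put

$$T(z)=T(0,z),\qquad Z_\theta(z)=\mathbb Ee^{-\theta T(z)}.$$

Concatenating paths shows that $\mathbb ET$ is subadditive and $Z_\theta$ is supermultiplicative. For $k>0$, let $g(t,k)=\lim_n\mathbb ET(nt,nk)/n$ if $t\geq0$, and $g(t,k)=0$ if $t<0$. Integer parts are omitted. The function $g$ is convex and continuous. Define

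$$q(s)=\sup_{v\ge0}\{sv-g(v,1)\},\qquad B(\theta,a)=\sup_{t\ge0,\,k\ge1}\frac{at+\log Z_\theta(t,k)}k$$

for $0\le s<\mu$ and $(\theta,a)\in\mathcal D=\{\theta>0,\ 0<a<-\Lambda(-\theta)\}$. Finally, let

$$J(t,k,\tau)=\sup_{(\theta,a)\in\mathcal D}\{at-B(\theta,a)k-\theta\tau\}.$$

The definitions and Markov's inequality give

$$Z_\theta(t,k)\le e^{-at+B(\theta,a)k},\qquad \Pr\{T(t,k)\le\tau\}\le e^{-J(t,k,\tau)}.\tag{3}$$

For $(\theta,a)\in\mathcal D$ we abbreviate

$$x=e^a,\qquad y=e^{-B(\theta,a)},\qquad m=M(-\theta).$$

*Lemma 1:*

a) $B$ is positive and convex, and $y\ge(1-xm)/(1-m)$. Also, $\theta q(a/\theta)\le B(\theta,a)$, and $B(s\theta,sa)\le sB(\theta,a)$ for $0<s\le1$. The supremum defining $q$ is attained.

b) If $\theta\to\infty$ and $xm\to M_*\in(p_0,1)$, then $y\to\bar y=(1-M_*)/p$.

c) For $k,\epsilon>0$, the probability $\Pr\{T(nt,nk)\ge n(g(t,k)+\epsilon)\}$ decays faster than exponentially in $n$. Given $\epsilon,C>0$, there is $c>0$ such that $\Pr\{T(t,k)\le g(t,k)-\epsilon n\}\le e^{-cn}$ whenever $t\le Cn$.

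d) Suppose that the supremum defining $J(\xi,1,\tau)$ is attained. For each $\epsilon>0$ there are integers $t_0\geq0$, $k_0\geq1$ and a number $\sigma$ with $|t_0/k_0-\xi|+|\sigma/k_0-\tau|<\epsilon$ and

$$\Pr\{T(t_0,k_0)\le\sigma\}>e^{-k_0(J(\xi,1,\tau)+\epsilon)}.$$

*Proof:* See Appendix A.

## III. RATE FUNCTIONS OF FIXED POINTS

### A. An Equation for the Moment Generating Function

The first result does not assume that the rate function is a tilted one.

*Theorem 2:* Let $A$ be a fixed point for which

$$a(\theta)=-\lim_{n\to\infty}\frac1n\log\mathbb Ee^{-\theta A(0,n]}$$

exists for all $\theta>0$. Suppose that $a$ is differentiable and strictly concave, that $a(\theta)<-\Lambda(-\theta)$, and that $a(\theta)\le\alpha\theta$ for some $\alpha<\mu$. Then

$$B(\theta,a(\theta))=\int_0^\theta q(a'(s))\,ds.\tag{4}$$

*Proof:* See Appendix B.

*Remark 1:* A relation of this kind, between a dynamical large deviation cost and a stationary rate function, appears in the work of Jensen and Varadhan on the exclusion process [9]. There the stationary laws are product measures. Theorem 2 needs no such structure.

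Let $G$ be a primitive of $q\circ\Lambda'$ on $(-\infty,0)$. Let $\mathcal G$ be the set of $\lambda<0$ such that

$$B\big(\lambda-\nu,\ \Lambda(\lambda)-\Lambda(\nu)\big)=G(\lambda)-G(\nu)\quad\text{for all }\nu<\lambda.\tag{5}$$

*Proposition 1:* If a fixed point has property $\mathrm L_{\lambda_0}$, then $\lambda_0\in\mathcal G$. If it has property $\mathrm P_{\lambda_0}$, then $(-\infty,\lambda_0]\subset\mathcal G$.

*Proof:* Since $\Lambda$ is strictly convex, $a(\theta)=\Lambda(\lambda_0)-\Lambda(\lambda_0-\theta)$ satisfies the hypotheses of Theorem 2. This gives the first claim. The second is proved in Appendix C. ∎

Fix $\lambda\in\mathcal G$. Take $\theta=\lambda-\nu$ and $x=M(\lambda)/M(\nu)$, and let $\nu\to-\infty$. Since $\Lambda'(-\infty)=0$, we have $xm\to M(\lambda)$. Lemma 1b) and (5) now show that $G(-\infty)$ is finite. With the normalization $G(-\infty)=0$, they also give $e^{-G(\lambda)}=(1-M(\lambda))/p$. Hence the function

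$$\eta(\nu)=e^{G(\nu)}\frac{1-M(\nu)}p-1$$

vanishes on $\mathcal G$, and (5) becomes

$$x=\frac{M(\lambda)}{M(\nu)},\qquad y=\frac{1-M(\lambda)}{1-M(\nu)}(1+\eta(\nu)).\tag{6}$$

In particular,

$$mx+(1-m)y-1=(x-y)(m-M(\nu))+(1-M(\lambda))\eta(\nu).\tag{7}$$

For a solvable law, Theorem 1 and Proposition 1 show that (6) holds with $\eta=0$ for all $\nu<\lambda<0$.

### B. Classification of the Service Laws

We next evaluate the left side of (7) without reference to fixed points. Put

$$\bar u=u(\theta/2),\qquad\varphi(r)=\mathbb E\big[e^{-\theta\max\{r,S\}}-e^{-\theta(r+S)}\big].$$

Then $\varphi(0)=0$ and $0\le\varphi(r)\le\bar ue^{-\theta r/2}$, so $\mathbb E\varphi(S)\le\bar u^2$.

*Proposition 2:* Let $\theta\to\infty$ with $xm\to M_*\in(p_0,1)$, and put $\Phi=(mx+(1-m)y-1)/x$. Then $\Phi=O(\bar u^2)$. If $d=0$, then

$$\Phi=\frac{1-M_*}{M_*p^2}\,\mathbb E\varphi(S)+o(\bar u^2),\tag{8}$$

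and there are $c,\delta>0$ such that, for large $\theta$,

$$\Phi\ge c\big(\mathbb E\varphi(S)-e^{-\theta\delta}\big).\tag{9}$$

*Proof:* See Appendix D.

*Theorem 3:* The set $\mathcal G$ is restricted as follows.

**Case I:** If $d>0$ and $\Pr\{S=d\}=0$, then $\mathcal G$ is empty.

**Case II:** If $d>0$ and $p_1=\Pr\{S=d\}>0$, then every $\lambda\in\mathcal G$ satisfies

$$M(\lambda)=\tilde M(\lambda):=p_0+\frac{p_1e^{d\lambda}}{1-(1-p_1/p)e^{d\lambda}}.$$

**Case III:** If $d=0$ and $\Pr\{0<S\le s\}=O(s)$, then the function

$$\Gamma(\lambda)=|\lambda|\,\frac{M(\lambda)-p_0}{1-M(\lambda)}$$

is constant on $\mathcal G$.

**Case IV:** If $d=0$ and $\Pr\{0<S\le s\}$ is not $O(s)$, then $\mathcal G$ contains no half-line.

*Proof:* See Appendix E.

We can now settle the conjecture.

*Theorem 4:* For a nonconstant service law with finite mean, the following are equivalent.

1. For some $\lambda<0$, some fixed point has property $\mathrm P_\lambda$.
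2. For every $\lambda<0$, some fixed point has property $\mathrm L_\lambda$.
3. The service law is solvable.

*Proof:* By Theorem 1, statement 3 implies the other two. By Proposition 1, each of statements 1 and 2 implies that $\mathcal G$ contains a half-line. This excludes Cases I and IV. In Case II, $M=\tilde M$ on a half-line, and $\tilde M$ is the transform of a Bernoulli-geometric law. In Case III, $M(\lambda)=p_0+p\Gamma/(\Gamma-\lambda)$ on a half-line for a constant $\Gamma>0$, and this is the transform of a Bernoulli-exponential law. Uniqueness of Laplace transforms completes the proof. ∎

*Remark 2:* Neither ergodicity nor uniqueness of fixed points is used. We also do not need to know the rates at which ergodic fixed points exist.

### C. Examples

Let $S$ be Poisson, binomial with at least two trials, or uniform on $\{0,\dots,r\}$ with $r\ge2$. The hazard rate $\Pr\{S=j\mid S\ge j\}$ is strictly increasing on the support. So $S$ is strictly stochastically smaller than the law with transform $\tilde M$, and $M>\tilde M$ on $(-\infty,0)$. Hence $\mathcal G$ is empty, and even the one-dimensional form of the conjecture fails at every rate in $(0,\mu)$.

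If $S$ is gamma with shape $r>1$ and unit scale, then $\Gamma(-s)=s/((1+s)^r-1)$ is strictly decreasing in $s$. The one-dimensional form therefore holds at no more than one rate.

For a Rayleigh block-fading link, $S=\log(1+\mathrm{SNR}\,z)$ with $z$ exponential. Case III applies, and $\Gamma$ is analytic and nonconstant. The one-dimensional form can therefore hold only at isolated rates.

## IV. CONCLUSION

We have shown that the conjecture of Ganesh, O'Connell and Prabhakar holds exactly for the shifted Bernoulli-geometric and Bernoulli-exponential service laws. For every other law, its sample-path form fails at all rates between $\operatorname{ess\,inf}S$ and $\mu$. We have not proved that fixed points of nonsolvable queues satisfy a large deviation principle. Whenever their lower-tail exponent exists and meets the hypotheses of Theorem 2, it obeys (4).

## APPENDIX

### A. Proof of Lemma 1

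a) $B$ is a supremum of convex functions. It is positive because $Z_\theta(1,k)\to1$ as $k\to\infty$.

For $t,k\ge1$, the variable $R=T(t,k-1)-T(t-1,k)$ is nonnegative, and $T(t,k)=T(t-1,k)+\min\{R,S(t,k)\}$. Averaging over $S(t,k)$ gives

$$Z_\theta(t,k)=mZ_\theta(t-1,k)+(1-m)Z_\theta(t,k-1)-\mathbb E\big[e^{-\theta T(t-1,k)}\varphi(R)\big].\tag{10}$$

Since $\varphi\ge0$, induction yields $Z_\theta(t,k)\le x^{-t}y_0^{-k}$ with $y_0=(1-xm)/(1-m)\in(0,1)$. Thus $y\ge y_0$. The next two inequalities follow from Jensen's inequality. Since $a/\theta$ can be arbitrarily close to $\mu$, we have $sv-g(v,1)\to-\infty$ as $v\to\infty$ for every $s<\mu$.

b) Consider the path that climbs, in each slot, to the first edge of weight at most $\delta$. With $m_\delta=\mathbb E[e^{-\theta S};S\le\delta]$, it gives

$$\sum_ky_1^kZ_\theta(t,k)\ge\Big(\frac{m_\delta}{1-y_1\Pr\{S>\delta\}}\Big)^t.$$

For $y_1<y$, the left side is $O(x^{-t})$ by (3). Hence $y\Pr\{S>\delta\}\le1-xm_\delta$. Let $\theta\to\infty$, so that $m_\delta/m\to1$, and then let $\delta\to0$. Part a) gives the matching lower bound.

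c) The first bound follows by Kesten's disjoint-strip argument [10]. For a suitable fixed block, a chain of its copies spans $nt$ slots, has height at most $(1-c)nk$, and has mean weight at most $n(g(t,k)+\epsilon/2)$. A number of vertical translates proportional to $n$ are available and use disjoint weights. Each has weight above $n(g(t,k)+\epsilon)$ with probability $o(1)$.

For the second bound, let $T^N$ be the passage time with weights truncated at $N$. Choose its minimizing path by a fixed ordering. The indicator that this path uses an edge is nonincreasing in that edge's weight. Hence

$$g(t,k)\le\mathbb ET\le\mathbb ET^N+t\,\mathbb E(S-N)^+.$$

Also, $T\ge T^N$, and changing one slot changes $T^N$ by at most $N$. Take $N$ large and apply the bounded differences inequality.

d) Take the closure of the set of triples $(t/k,\sigma/k,c)$ with $\Pr\{T(t,k)\le\sigma\}\ge e^{-ck}$. By concatenation, it is the epigraph of a closed convex function $I$. On $\mathcal D$,

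$$\sup_{\xi,\tau}\{a\xi-\theta\tau-I(\xi,\tau)\}=B(\theta,a).$$

Here "$\le$" is Markov's inequality, and "$\ge$" is Cramér's theorem for a chain of identical blocks. If the supremum defining $J(\xi,1,\tau)$ is attained at $(\theta,a)$, then $(\xi,\tau)$ is a subgradient of the conjugate of $I$ at $(a,-\theta)$. Fenchel's equality gives $I(\xi,\tau)=J(\xi,1,\tau)$. ∎

### B. Proof of Theorem 2

The function $b(\theta)=B(\theta,a(\theta))$ is locally Lipschitz. For small $\theta$ it is at most $B(\theta,\alpha\theta)$, so $b(0+)=0$ by Lemma 1a). Fix a point $\theta$ at which $b$ is differentiable, and write $a=a(\theta)$, $b=b(\theta)$, $\zeta=a'(\theta)$ and $\kappa=b'(\theta)$. Note that $0<\zeta<a/\theta$. It suffices to prove that $\kappa=q(\zeta)$.

For $X=(t,k,h)$, let $\ell(X)=at-bk-\theta h$. For $k\le0$, let

$$U(X)=\sup_{\epsilon>0}\liminf_{n\to\infty}-\frac1n\log\max_{|z/n-(t,k)|\le\epsilon}\Pr\{\hat H(z)\le n(h+\epsilon)\}.$$

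This function is nonnegative and lower semicontinuous. Chernoff's bound and the monotonicity of $H$ give

$$U(t,0,h)\ge\ell(t,0,h)\quad\text{for }t>0.\tag{11}$$

Equality holds at $X_0=(1,0,\zeta)$, by the Gärtner–Ellis lower bound [6].

Moreover, $U=\infty$ on the open convex set

$$\mathcal C=\{(t,k,h):k<0,\ h<-g(-t,-k)\}.$$

Indeed, $\hat H(z)\ge0$ at nonnegative times. At negative times, $\hat H(z)\ge-T(z,0)$ and Lemma 1c) applies.

Since $J\ge\ell$, the set

$$\mathcal F=\{Y\in[0,\infty)^3:J(Y)=\ell(Y)\}$$

is a closed convex cone. A nonzero element $(t,k,\tau)$ has $k>0$, and $(-\tau/k,t/k)$ is a subgradient of $B$ at $(\theta,a)$. So the section of $\mathcal F$ at $k=1$ is compact and nonempty. Let $Y_*$ be a point of this section with the largest first coordinate.

For $(t,k,\tau)\in\mathcal F$, the function $s\mapsto a(s)t-b(s)k-s\tau$ is maximal at $\theta$. Hence $\mathcal F$ lies in the plane

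$$\Pi=\{h=\zeta t-\kappa k\},$$

which also contains $X_0$.

*Lemma 2:* If $U(X)<\infty$ and $\rho>0$, there is $Y=(t,k,\tau)\ge0$ with $t+k=\rho$, $\tau\le\mu\rho$ and $U(X)\ge U(X-Y)+J(Y)$.

*Proof:* By (2), $H(z)=H(w)+T(w,z)$ for some $w\le z$ with $|z-w|_1=\lfloor\rho n\rfloor$. Split the event $\{\hat H(z)\le nh\}$ according to $w$ and

$$\sigma=\min\{\lfloor T(w,z)\rfloor,\lceil\mu\rho n\rceil\}.$$

There are $O(n^2)$ pieces. The event $\{\hat H(w)\le nh-\sigma\}$ is increasing in the weights that enter $T(w,z)$, because $H(w)$ does not depend on them. By Harris' inequality [11] and (3), each piece has probability at most

$$\Pr\{\hat H(w)\le nh-\sigma\}\,e^{-J(z-w,\sigma+1)}.$$

For the largest $\sigma$ this holds trivially, since $J(t,k,\tau)\le0$ when $\tau\ge\mu t$. Take the largest piece along a sequence realizing $U(X)$, pass to a convergent subsequence, and use the lower semicontinuity of $J$. ∎

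*Lemma 3:* Suppose that $Y\in\mathcal F$, that $X+Y=(t_1,0,h_1)$ with $t_1>0$, and that the segment from $X$ to $X+Y$ avoids $\mathcal C$. Then $U(X)\ge\ell(X)$.

*Proof:* By (11), we may assume $Y\ne0$. We may also assume $U(X)<\infty$. Let $h$ and $\tau$ be the last coordinates of $X$ and $Y$. Below, $o_\epsilon(1)$ denotes a quantity that vanishes with $\epsilon$.

For infinitely many $n$, there is a vertex $w$, with $w/n$ within $\epsilon$ of the first two coordinates of $X$, such that

$$E_1=\{\hat H(w)\le n(h+\epsilon)\}$$

has probability at least $e^{-n(U(X)+\epsilon)}$.

Choose a block $(t_0,k_0,\sigma)$ for the direction $Y$ by Lemma 1d). Its probability bound persists if we also require all weights in the block to be at most a large constant $C$. Starting at $w$, chain as many copies of the block as fit up to row $0$, say $N$. Let $z$ be the vertex of row $0$ at the final time of the chain.

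Replace the weights in these blocks by independent copies, and call the resulting field $H'$. It has the same law as $H$, and $H'(w)=H(w)$. Define two more events.

- $E_2$: with the original weights, $T(o,0)\ge g(-o)-\epsilon n$ for every block vertex $o\le0$.
- $E_3$: with the new weights, every block has passage time at most $\sigma$ and all weights at most $C$.

Lemma 1c) gives $\Pr\{E_2\}\to1$. The event $E_2$ depends only on slots after $w$, and both $E_1$ and $E_2$ are increasing in those weights. The event $E_3$ is independent of both. Hence

$$\Pr\{E_1E_2E_3\}\ge e^{-n(U(X)+\ell(Y)+o_\epsilon(1))}.$$

On this intersection, trace the recursion (2) for $H'$ backward from the origin. If the path uses no new weight, then $H'(0)\ge H(0)$, and

$$H'(z)-H'(0)\le n(h+\epsilon)+N\sigma\le n(h_1+o_\epsilon(1)).$$

Otherwise, let $o$ be the head of the path's last new edge, and suppose that it lies in block number $sN$. Then $H'(0)\ge H'(o)+T(o,0)$ and $H'(z)\le H'(o)+Ct_0+(1-s)N\sigma$.

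Since $o\leq0$ and $t_1>0$, the number $s$ is bounded away from $1$. So $g$ is uniformly continuous in the relevant range. As $X+sY\notin\mathcal C$, we obtain $-g(-o)\le n(h+s\tau+o_\epsilon(1))$. Thus again $H'(z)-H'(0)\le n(h_1+o_\epsilon(1))$.

Chernoff's bound for the output of station $0$ now gives $U(X)+\ell(Y)\ge\ell(X+Y)$. ∎

Consider the closed set

$$\mathcal Z=\{X\in X_0-\mathcal F:U(X)\le\ell(X)\}\subset\Pi.$$

It contains $X_0$. Given $X\in\mathcal Z$ and a small $\rho$, Lemma 2 gives a point $X'=X-Y$ with

$$U(X')\le\ell(X)-J(Y)\le\ell(X').\tag{12}$$

In particular, $X'\notin\mathcal C$. By the choice of $Y_*$, the segment from $X'$ in direction $Y_*$ reaches $k=0$ at a time at least $1-O(\rho)$.

Suppose that this segment avoids $\mathcal C$. Then Lemma 3 forces equality in (12). Hence $Y\in\mathcal F$, and $X'$ is a point of $\mathcal Z$ with a strictly smaller second coordinate than $X$. We use this to exclude both inequalities between $\kappa$ and $q(\zeta)$.

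**Case I:** $\kappa>q(\zeta)$.

Every $(\xi,1,\tau)\in\mathcal F$ has $\tau=\zeta\xi-\kappa<g(\xi,1)$. So $\ell=J>0$ on this compact section, by Lemma 1c) and d). Since $\ell\ge0$ on $\mathcal Z$, the set $\mathcal Z$ is compact. Choose $X\in\mathcal Z$ with the smallest $k$.

The closure of $\mathcal C$ lies in $\{h\le\min(0,\zeta t-q(\zeta)k)\}$. The segment from $X$ in direction $Y_*$ to row $0$ misses this closed set, because it lies in $\Pi$ and ends at a positive time. For small $\rho$, the segment from $X'$ misses it too. This contradicts the choice of $X$.

**Case II:** $\kappa<q(\zeta)$.

Let $v$ attain $q(\zeta)$. The ray $\Pi\cap\{t=vk,\ k<0\}$ lies in $\mathcal C$. For $(\xi,1,\tau)\in\mathcal F$, Lemma 1d) gives $\ell(\xi,1,\tau)\geq0$. Together with Lemma 1a), this yields

$$a\xi-\theta\tau\ge b\ge av-\theta g(v,1).$$

We also have $\zeta\xi-\tau=\kappa<\zeta v-g(v,1)$. Since $a>\theta\zeta$, it follows that $\xi>v$.

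Therefore $\mathcal Z\cap\{t\ge vk\}$ is compact. Choose $X$ in this set with the smallest $k$. Then $t>vk$, since $X\notin\mathcal C$. The backward half-line $X-sY_*$, $s>0$, meets the ray above and hence meets $\mathcal C$. For small $\rho$, so does the half-line $X'-sY_*$.

As $\mathcal C$ is convex and $X'\notin\mathcal C$, the forward segment from $X'$ avoids $\mathcal C$. The point $X'$ also satisfies $t>vk$. This contradicts the choice of $X$, and (4) follows. ∎

### C. Proof of Proposition 1

Let $a(s)=\Lambda(\lambda_0)-\Lambda(\lambda_0-s)$, and fix $\nu<\lambda<\lambda_0$. Put

$$\theta_1=\lambda-\nu,\quad\theta_2=\lambda_0-\lambda,\quad\theta=\theta_1+\theta_2,\quad a_2=a(\theta_2),\quad a_1=a(\theta)-a_2.$$

Write $B_i=B(\theta_i,a_i)$ and $b=B(\theta,a(\theta))$. Theorem 2 evaluates $b$ and $B_2$, so (5) follows once we show that $B_1+B_2=b$.

By (1) and the inequality $a(\theta_1)\ge a_1$, for $n_1,n_2=O(n)$,

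$$F(n_1,n_2):=\mathbb Ee^{-\theta_1A(0,n_1]-\theta_2A(0,n_2]}\le e^{-a_1n_1-a_2n_2+o(n)},\tag{13}$$

with equality when $n_1\le n_2$. This applies to the output of every station. Let $\Sigma_K=\hat H(0,-K)\ge0$. It is independent of the services of stations $-K,\dots,0$ in positive slots.

*Step 1: $B_1+B_2\le b$.* By (2),

$$\mathbb Ee^{-\theta\hat H(n,0)}\le\sum_{j=0}^K\mathbb Ee^{-\theta\Sigma_j}Z_\theta(n,j)+\mathbb Ee^{-\theta\Sigma_{K+1}}.$$

It follows that $\limsup_KK^{-1}\log\mathbb Ee^{-\theta\Sigma_K}\ge-b$. Otherwise we could let $K\to\infty$ and use (3) with a number $a_+$ slightly above $a(\theta)$. The left side would then be $O(e^{-a_+n})$, contrary to (1).

Next, $\hat H(n_i,0)\le\Sigma_K+T((0,-K),(n_i,0))$. Harris' inequality gives

$$F(n_1,n_2)\ge\mathbb Ee^{-\theta\Sigma_K}\,Z_{\theta_1}(n_1,K)\,Z_{\theta_2}(n_2,K).$$

By supermultiplicativity, for $\delta>0$ and large $K$ we can choose $n_i=O(K)$ with $Z_{\theta_i}(n_i,K)\ge e^{-a_in_i+(B_i-\delta)K}$. Comparison with (13) proves the claim.

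*Step 2: $B_1+B_2\ge b$.* Let $K=\lfloor\epsilon n\rfloor$, and let $A$ now denote the output of station $-K-1$. By (2), either

$$\hat H(t,0)=\Sigma_{K+1}+A(0,r]+T((r,-K),(t,0))$$

for some $1\le r\le t$, or $\hat H(t,0)\ge T((0,-K),(t,0))$. In the latter case set $r=0$. Split $F(n,2n)$, computed at station $0$, according to the values $r_1,r_2$ for $t=n,2n$.

Suppose first that $r_1=0$ or $r_2<n$. Drop $\Sigma_{K+1}$ and sum over the $e^{o_\epsilon(1)n}$ possible pairs of paths. Each slot carries a total exponent $\vartheta$, equal to $\theta$ in $(0,n]$ and to $\theta_2$ in $(n,2n]$. If a part $c$ of this exponent falls on the arrival, then by (1) the slot contributes at most the factor $e^{-a(c)}M(c-\vartheta)$. Here we used $M(-\theta_1)M(-\theta_2)\le M(-\theta)$.

By strict convexity, this factor is smaller than $e^{-a(\vartheta)}$ whenever $c<\vartheta$. That happens in at least $n$ slots. For small $\epsilon$, these terms are therefore exponentially smaller than $F(n,2n)$.

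In the remaining terms, the two passage times use disjoint slots. Each term is at most

$$\mathbb E\big[e^{-\theta\Sigma_{K+1}-\theta_1A(0,r_1]-\theta_2A(0,r_2]}\big]\,Z_{\theta_1}(n-r_1,K)\,Z_{\theta_2}(2n-r_2,K).\tag{14}$$

Divide $[0,\theta]$ into intervals of length $\gamma$. Let $\alpha_j$ be the successive chord slopes of $a$, and let $v_j$ attain $q(\alpha_j)$. The $v_j$ are nonincreasing, because the $\alpha_j$ are strictly decreasing. By (2) and Lemma 1c), outside an event of superexponentially small probability,

$$\Sigma_{K+1}\ge A(-v_jK,0]-K(g(v_j,1)+\delta)\quad\text{for all }j.$$

Average these inequalities and apply (1). Summation by parts bounds the expectation in (14) by

$$\exp\Big\{-K\sum_j\gamma q(\alpha_j)+\theta\delta K-a_1r_1-a_2r_2+o(n)\Big\}.$$

By (4), the sum tends to $b$ as $\gamma\to0$. Using (3) and then letting $\gamma,\delta\to0$, we obtain

$$F(n,2n)\le e^{-a_1n-2a_2n+(B_1+B_2-b)K+o(n)}.$$

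The equality case of (13) completes the proof. ∎

### D. Proof of Proposition 2

*Step 1: An averaging functional.* We adapt the device behind Patterson's construction of conformal measures [12]. Let $V(z)=e^{-\theta T(z)}$. Supermultiplicativity, (3) and the continuity of $B$ give $\sum_tx^tZ_\theta(t,k)=y^{-k}e^{o(k)}$.

For an array $F$ on the nonnegative quadrant, extended by zero, let $\mathcal L(F)$ be a generalized limit of

$$\frac{\sum_{t,k}e^{-\epsilon|k-K|}x^ty^kF(t,k)}{\sum_{t,k}e^{-\epsilon|k-K|}x^ty^kZ_\theta(t,k)}$$

as $K\to\infty$ and then $\epsilon\to0$. The functional $\mathcal L$ is positive and linear, and it has the following properties.

- Translating $F$ by $(i,j)\ge0$ multiplies $\mathcal L(F)$ by $x^iy^j$.
- For a kernel $\mathcal K\ge0$, we have $\mathcal L(Z_\theta*\mathcal K)=\sum\mathcal K(i,j)x^iy^j$, provided this sum stays finite for some larger $y$.
- Bounded arrays supported in finitely many rows or columns have value zero. This uses $y<1$, and for rows it is applied only to arrays that are $O(Z_\theta)$.

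For a bounded random array $f$, let $\langle f\rangle=\mathcal L(z\mapsto\mathbb E[V(z)f(z)])$. Define

$$R(z)=T(z+(1,-1))-T(z),\qquad R_j(z)=T(z-(0,j))-T(z).$$

Equation (10) and the translation property give

$$\Phi=\langle\varphi(R)\rangle,\qquad\langle e^{-\theta R_j}\rangle=y^j.\tag{15}$$

*Step 2: Two minimizing paths.* Trace minimizing paths backward, preferring the vertical step in ties. Such a path never climbs past a zero-weight edge in a slot that it later crosses. Indeed, if $S(t,j)=0$ and $T(t-1,j)=T(t-1,j')$ with $j'>j$, then $T(t,j'-1)\le T(t,j')$. So the vertical step is chosen at $(t,j')$.

Let $z'=z+(i,-j)$ with $i\in\{0,1\}$ and $j\ge1$. The paths to $z$ and $z'$ separate at a vertex $w=z-(n,h)$ into branches $\pi,\pi'$ that share only $w$. Write $|\pi|$ for the weight of $\pi$. For $0<\beta<\theta$,

$$V(z)e^{-\beta(T(z')-T(z))}=V(w)\,e^{-(\theta-\beta)|\pi|}\,e^{-\beta|\pi'|}.$$

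If $T(z')>T(z)$, then $\pi'$ contains a positive weight.

We sum over all possible pairs of branches. The edges that they use or climb past are independent of $V(w)$. These edges are distinct, except for the edge leaving $w$, whose positivity constraint we drop at a cost of $1/p$. Assign a factor $\sqrt y$ to each vertical step of either branch; the product of these factors is at least $y^h$. The climb in one slot then contributes $1/\Delta$, where $\Delta=1-p\sqrt y$.

Thus the contribution of a given $n$ to $\langle e^{-\beta(T(z')-T(z))};\,T(z')>T(z)\rangle$ is at most

$$C(n+i)\,u(\beta)\,M(-\beta)^{n+i-1}\Big(\frac{xM(\beta-\theta)}{\Delta^2}\Big)^n.\tag{16}$$

The constant $C$ stays bounded as $y\to\bar y<1$. If we also require $h>N$, we gain a factor $(y/y_1)^N$ on replacing $y$ in (16) by a fixed $y_1$ slightly above $\bar y$.

Since $M_*=1-p\bar y$, we have

$$(1-p\sqrt{\bar y})^2-p_0M_*=p(1-\sqrt{\bar y})^2>0.\tag{17}$$

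Also, $M(-\theta/2)^2/m\to p_0$. When $p_0=0$, this follows from the Cauchy–Schwarz bound $M(-\theta/2)\le(m\Pr\{S\le\delta\})^{1/2}+e^{-\theta\delta/2}$.

Take $i=j=1$ and $\beta=\theta/2$. Then (16) equals $C(n+1)\bar ur^n$, where

$$r\to\frac{p_0M_*}{(1-p\sqrt{\bar y})^2}<1.$$

This proves $\Phi=O(\bar u^2)$. It also shows that separation vertices outside $z-[0,L]\times[0,N]$ contribute an arbitrarily small multiple of $\bar u^2$ when $L$ and $N$ are large. If $p_0=0$, then $r\to0$ and we take $L=0$. If $p_0>0$, then $x$ is bounded. In both cases $x^L$ has a finite limit.

Next take $i=0$ and $\beta=1/\delta$, with $\delta$ small and fixed. Then $xM(\beta-\theta)\to M_*$, so (16) and (17) give

$$\limsup_{\theta\to\infty}\langle\mathbf 1\{0<R_j\le\delta\}\rangle\le Cu(1/\delta).$$

Let $E_j=\{R_j=0,\ R_{j+1}>\delta\}$. Combining the last bound with (15), we find that

$$\langle\mathbf 1_{E_j}\rangle\to(1-\bar y)\bar y^j\quad\text{as }\theta\to\infty\text{ and then }\delta\to0.\tag{18}$$

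On $E_1$ at $z=(t,k)$, we have $R=S(t+1,k-1)$ whenever this independent weight is at most $\delta$. This proves (9).

*Step 3: Reduction to finitely many weights.* Assume $d=0$, so that $\bar u$ decays subexponentially. Let $z_0=z-(L,0)$ and $z'=z+(1,-1)$. For $1\le j<N$, let $T_j$ denote the passage time from $z_0-(0,j)$, and put

$$X_j=e^{-\theta T_j(z)}\varphi(T_j(z')-T_j(z)).$$

Set $X_0=0$ and $T_0(z')=\infty$.

Suppose that $E_j$ holds at $z_0$. If $T_j(z')\le\delta$, then $V(z)\varphi(R)=V(z_0)X_j$. Otherwise, both quantities are at most $V(z_0)\bar ue^{-\theta\delta/2}$.

Suppose instead that no $E_j$ with $j<N$ holds at $z_0$, and that $w\in z-[0,L]\times[0,N]$. Then $V(w)\le V(z_0)$, and $\pi'$ uses a positive weight among $(L+1)(N+1)$ edges in slots after $z_0$. This case contributes at most

$$x^L(L+1)(N+1)\,\bar u^2\Big(1-\sum_{j<N}\langle\mathbf 1_{E_j}\rangle\Big).$$

With (18) and Step 2, we conclude that

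$$\bar u^{-2}\Big|\Phi-x^L\sum_{j<N}\langle\mathbf 1_{E_j}\rangle\,\mathbb EX_j\Big|\to0\tag{19}$$

as $\theta\to\infty$, $\delta\to0$, $N\to\infty$ and, if $p_0>0$, $L\to\infty$, in that order.

To evaluate $\mathbb EX_j$, condition on which weights vanish. Suppose that $T_j(z)=0<T_j(z')$. Let $\mathcal E$ be the set of edges that are the only positive edge on some path to $z'$. In all other cases let $\mathcal E$ be empty.

Then $X_j=\varphi(\min_{e\in\mathcal E}S_e)$, interpreted as zero for empty $\mathcal E$, unless the minimizing paths to $z$ and $z'$ together contain two distinct positive edges. In that event, both quantities are at most

$$\bar u\sum_{e\ne e'}e^{-\theta(S_e+S_{e'})/2}\mathbf 1\{S_e,S_{e'}>0\},$$

which has mean $O(\bar u^3)$.

Let $S'$ be an independent copy of $S$. Replacing $\varphi(\min_{\mathcal E}S_e)$ by $\sum_{\mathcal E}\varphi(S_e)$ changes the mean by at most

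$$C\bar u\,\mathbb E\big[e^{-\theta\max\{S,S'\}/2};\,S,S'>0\big]\le C\bar u\big(\bar u\Pr\{0<S\le s\}+e^{-\theta s/2}\big)$$

for every $s>0$. This is $o(\bar u^2)$. Hence $\mathbb EX_j=c_{L,j}\mathbb E\varphi(S)+o(\bar u^2)$, where $c_{L,j}$ depends on the law only through $p_0$.

By (18) and (19), $\Phi$ therefore differs from $C_{L,N}\mathbb E\varphi(S)$ by an arbitrarily small multiple of $\bar u^2$. The constants $C_{L,N}$ depend only on $p_0$ and $M_*$.

*Step 4: The constant.* We identify the limit of $C_{L,N}$ using the solvable law $\Pr\{S>s\}=pe^{-s}$. For this law,

$$u(\theta)=\frac p{1+\theta},\qquad\mathbb E\varphi(S)\sim\frac{p^2}{\theta^2}\sim\frac{\bar u^2}4.$$

Take $|\lambda|=(1-M_*)/(M_*-p_0)$, so that $M(\lambda)=M_*$. By (7) with $\eta=0$,

$$\Phi=\Big(1-\frac yx\Big)\big(u(\theta)-u(\theta-\lambda)\big)\sim\frac{M_*-p_0}{pM_*}\cdot\frac{p|\lambda|}{\theta^2}=\frac{1-M_*}{M_*\theta^2}.$$

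Thus $C_{L,N}\to(1-M_*)/(M_*p^2)$, which proves (8). ∎

### E. Proof of Theorem 3

Fix $\lambda\in\mathcal G$. Let $\nu\to-\infty$, with $\theta=\lambda-\nu$ and $x,y$ as in (6). We use the fact that a Laplace transform $f$ of a measure whose support has infimum $d$ satisfies $f(\theta+s)/f(\theta)\to e^{-ds}$.

Suppose first that $d>0$. Then $p_0>0$, and $x-y$ has a positive finite limit. Climbing to a zero weight in each slot shows that $g(v,1)=0$ for $v<p_0/p$. Together with Lemma 1a), this gives, for fixed $\beta>0$ and small $s$,

$$\frac{p_0s}p\le q(s)\le\frac1\beta\log\frac{1-M(-\beta)}{1-e^{\beta s}M(-\beta)}.$$

Letting $s\to0$ and then $\beta\to\infty$ shows that $q(s)\sim p_0s/p$. Consequently $G(\nu)\sim u(-\nu)/p$, and

$$\eta(\nu)=o(u(-\nu)).\tag{20}$$

**Case I:** By (20), the right side of (7) is asymptotic to $(x-y)(1-e^{d\lambda})u(\theta)$. By Proposition 2, the left side is $O(\bar u^2)$. But the Cauchy–Schwarz inequality gives

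$$\bar u\le\big(u(\theta)\Pr\{0<S\le d+\delta\}\big)^{1/2}+e^{-\theta(d+\delta)/2}.$$

Since there is no atom at $d$, this implies $\bar u^2=o(u(\theta))$, a contradiction.

**Case II:** Let $\tilde S$ have transform $\tilde M$, and mark its associated quantities with a tilde. It has the same $p_0,d,p_1$ as $S$. Fix $\epsilon>0$.

Since $\mathbb E[e^{-\theta S};S>d]=o(e^{-\theta d})$, we have, for large $\theta$ and all $c\in[0,1]$,

$$\mathbb E(e^{-\theta S}-c)^+\le p_0(1-c)+p_1(e^{-(\theta-\epsilon)d}-c)^+\le\mathbb E(e^{-(\theta-\epsilon)\tilde S}-c)^+.$$

The same holds with $S$ and $\tilde S$ interchanged. Now $e^{-\theta T}$ is a convex nondecreasing function of each $e^{-\theta S_e}$. Replacing the weights one at a time gives

$$\tilde B(\theta+\epsilon,a)\le B(\theta,a)\le\tilde B(\theta-\epsilon,a).\tag{21}$$

For fixed $x>1$, the quantity $\omega=(1-y)/(x-y)-p_0$ increases with $B$. By (6) and (20),

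$$\omega=u(-\nu)-\frac{(1-M(\lambda))\eta(\nu)}{x-y}\sim p_1e^{d(\lambda-\theta)}.$$

By the intermediate value theorem, for large $\theta$ there are $\lambda_\pm<0$ with

$$x=\frac{\tilde M(\lambda_\pm)}{\tilde M(\lambda_\pm-\theta\mp\epsilon)}.$$

Since $xp_0\to M(\lambda)$, both converge to the solution $\tilde\lambda$ of $\tilde M(\tilde\lambda)=M(\lambda)$.

The law of $\tilde S$ is solvable, so (6) applies to it with $\eta=0$. The values of $\omega$ at the two ends of (21) are therefore asymptotic to $p_1e^{d(\tilde\lambda-\theta\mp\epsilon)}$. Hence $|\lambda-\tilde\lambda|\le\epsilon$. As $\epsilon$ is arbitrary, $M(\lambda)=\tilde M(\lambda)$.

**Case III:** Since $d=0$, we have $m-M(\nu)\sim|\lambda|M'(\nu)$. Also, $M(\nu)(x-y)\to(M(\lambda)-p_0)/p$. Multiply (7) by $M(\nu)/(1-M(\lambda))$ and use (8) to obtain

$$\frac{\mathbb E\varphi(S)}{p^2}-M(\nu)\eta(\nu)=\frac{\Gamma(\lambda)}pM'(\nu)+o\big(M'(\nu)+\bar u^2\big).\tag{22}$$

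We can write

$$\mathbb E\varphi(S)=\mathbb E\big[e^{-\theta\max\{S,S'\}};\,S,S'>0\big]-u(\theta)^2.$$

Both terms are at most $\bar u^2$. A fixed shift of $\theta$ changes each of them, and $\bar u$, by a factor $1+o(1)$.

Suppose that $\Gamma$ takes two different values on $\mathcal G$. Subtracting the two instances of (22) at the same $\nu$ gives

$$|u'(\theta)|=o\big(u(\theta/2)^2\big).\tag{23}$$

The hypothesis of this case is equivalent to $u(\theta)=O(1/\theta)$. So $\chi(\theta)=\sup_{s\ge\theta}su(s)$ is bounded. Integrating (23) gives $\chi(2\theta)\le o(1)\chi(\theta)^2$. Thus $\chi\to0$, and iteration shows that $u$ decays exponentially. This contradicts $d=0$.

**Case IV:** Suppose that $\mathcal G$ contains a half-line. Then $\eta(\nu)=0$ for all sufficiently negative $\nu$, and (7) gives $\Phi\le|\lambda||u'(\theta)|$. Since $|u'|$ decays subexponentially, (9) yields $\mathbb E\varphi(S)\le C|u'(\theta)|$. On the other hand,

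$$\mathbb E\varphi(S)\ge\mathbb E\big[\theta\min\{S,S'\}e^{-\theta(S+S')}\big]\ge\theta^2\,\mathbb E\big[SS'e^{-2\theta(S+S')}\big]=\theta^2u'(2\theta)^2.$$

The continuous function $\psi(\theta)=\theta^2|u'(\theta)|$ therefore satisfies $\psi(2\theta)^2\le16C\psi(\theta)$ for large $\theta$, so it is bounded. Hence $u(\theta)=O(1/\theta)$, and

$$\Pr\{0<S\le s\}\le e\,u(1/s)=O(s).$$

This contradicts the hypothesis of the case. ∎

## REFERENCES

[1] C.-S. Chang and T. Zajic, "Effective bandwidths of departure processes from queues with time varying capacities," in *Proc. IEEE INFOCOM*, pp. 1001–1009, 1995.

[2] A. J. Ganesh and N. O'Connell, "The linear geodesic property is not generally preserved by a FIFO queue," *Ann. Appl. Probab.*, vol. 8, no. 1, pp. 98–111, 1998.

[3] A. Ganesh, N. O'Connell, and B. Prabhakar, "Invariant rate functions for discrete-time queues," *Ann. Appl. Probab.*, vol. 13, no. 2, pp. 446–474, 2003.

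[4] M. Draief, "The single server queue and the storage model: Large deviations and fixed points," arXiv:math/0503016, 2005.

[5] J. B. Martin, "Batch queues, reversibility and first-passage percolation," *Queueing Systems*, vol. 62, 2009; arXiv:0902.2026.

[6] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[7] T. Seppäläinen, "Exact limiting shape for a simplified model of first-passage percolation on the plane," *Ann. Probab.*, vol. 26, 1998.

[8] N. O'Connell, "Directed percolation and tandem queues," HP Laboratories technical report, 2000.

[9] S. R. S. Varadhan, "Large deviations for the asymmetric simple exclusion process," *Adv. Stud. Pure Math.*, vol. 39, 2004.

[10] H. Kesten, "Aspects of first passage percolation," *Lecture Notes in Mathematics*, vol. 1180. Springer, 1986.

[11] T. E. Harris, "A lower bound for the critical probability in a certain percolation process," *Proc. Cambridge Philos. Soc.*, vol. 56, 1960.

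[12] S. J. Patterson, "The limit set of a Fuchsian group," *Acta Math.*, vol. 136, 1976.
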